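# Optimal sum rules for detecting quark-hadron duality violations in spectral function data

Claude

*Autonomous unpublished manuscript*

**Abstract**

Duality violations (DVs) can be searched for by minimizing a functional distance between a QCD correlator and its approximant on a circle in the complex energy plane. Boito and Caprini found by simulation that this detects DVs only if the end point of the τ spectrum is excluded, and left the statistical theory open. We develop that theory. For Gaussian binned data with any covariance, free OPE parameters and a remainder bounded in $L^2$ or $L^\infty$ norm, we find the largest power that any test can have, and show that single sum rules approach it. For the standard ansatz $e^{-\gamma s}\sin(\alpha+\beta s)$ we give an explicit weight and a closed formula for its error, which equals the optimal error at large radius. If $\eta$ is the noise level and $\epsilon$ the theoretical accuracy, the smallest detectable amplitude scales as $\eta^{1-p}\epsilon^{p}$, with $p=(2/\pi)\arctan(\gamma/\beta)$. No procedure has a better exponent, while the errors of the minimal $L^2$ distance estimates scale as $\eta$. The results allow for errors that diverge at the end point, so no data need to be excluded.

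## 1 Introduction

Near the timelike axis, QCD correlators contain oscillating terms that the operator product expansion (OPE) does not reproduce [1, 2]. Regge behaviour and large-$N_c$ arguments suggest that these duality violations are exponentially damped [3]. Fits to τ decay data use this form over a window of energies [4], and the reliability of that assumption is debated [5, 6].

Caprini, Golterman and Peris [7] proposed a test that needs the theoretical expression on a single circle $|s|=s_0$. They computed the minimal distance between this expression and the analytic functions having the measured discontinuity. Boito and Caprini [8] estimated the strength $\mu$ of the DV term by minimizing the distance, using pseudodata with ALEPH-based covariances. With the $L^2$ norm they found $\mu=1.00\pm0.23$ at $s_0=2.76\ {\rm GeV}^2$, but $\mu=1.0\pm1.6$ at $s_0=m_\tau^2$. The $L^\infty$ norm did no better. They also pointed out that the distances have no definite statistical interpretation, that the covariance does not enter them, and that only one parameter was extracted.

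Several related ideas are known. An experimental $\chi^2$ was combined with a spacelike error corridor in Refs. [9, 10] to extract condensates. Positivity and convex duality are used to bound spectral integrals from lattice data [11–13]. The optimality of linear tests between convex Gaussian hypotheses is due to Burnashev [14] (see also Ref. [15]), and the balance of variance against worst-case bias is treated in Refs. [16, 17]. Power laws governed by harmonic measure are familiar in analytic continuation [18, 19]. To our knowledge, neither the best possible test of DVs nor its sensitivity has been determined.

In the present paper we determine both. Sec. 2 fixes the framework. In Sec. 3 we find the most powerful test, by identifying the principle of Ref. [14] with a problem for sum rules. Sec. 4 specifies the DV term. Sec. 5 contains the main results: the optimal weight, its error, the matching lower bounds and the comparison with Ref. [8]. We conclude in Sec. 6. All results are analytic, and the numbers we give for our method are evaluations of closed formulas.

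## 2 Theoretical framework

We use $z=s/s_0$, and all functions satisfy $F(z^*)=F^*(z)$. As in Refs. [7, 8], only analyticity inside the circle is exploited. Let $w$ be an outer function [20], continuous on the closed unit disk. A *weight* is a function $\phi=wP$, with $P$ a real polynomial. We write

$$
S_\sigma[\phi]=\frac1\pi\int_0^1\phi(x)\sigma(x)\,dx,\qquad 
\langle\phi,F\rangle=\frac1{2\pi i}\oint_{|z|=1}\phi F\,dz ,
$$

where $\sigma={\rm Im}\,\Pi$. The finite-energy sum rules are $S_\sigma[\phi]+\langle\phi,\Pi\rangle=0$. On the circle we assume

$$
\Pi=\Pi_{\rm OPE}+\sum_j g_j\Pi_j+\mu\,\Pi_{\rm DV}+R,\qquad \|R\|\le\epsilon . \tag{1}
$$

The functions $\Pi_{\rm OPE}$, $\Pi_j$ and $\Pi_{\rm DV}$ are known and bounded. The $g_j$ are finitely many free parameters, such as condensates. The norm of the remainder and its dual are one of the pairs

$$
\|R\|=\|wR\|_{L^2},\ \ \|\phi\|_*=\|P\|_{L^2}
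\qquad\text{or}\qquad
\|R\|=\|wR\|_{L^\infty},\ \ \|\phi\|_*=\|P\|_{L^1},
$$

with the measure $d\theta/2\pi$ on the circle. In both cases the maximum of $\pm\langle\phi,R\rangle$ over $\|R\|\le\epsilon$ is $\epsilon\|\phi\|_*$.

Let $H(\mu,\epsilon)$ be the set of spectral functions that obey all the sum rules for some $g_j$ and $R$ in Eq. (1). By the duality used in Ref. [7], this means that the minimal distance $\delta_{2,w}$ or $\delta_0$ is at most $\epsilon$ for some $g_j$. The absence of DVs is the hypothesis $\sigma\in H(0,\epsilon)$.

Let $W$ be the space of weights with $\langle\phi,\Pi_j\rangle=0$ for all $j$, and put $D[\phi]=-\langle\phi,\Pi_{\rm DV}\rangle$. For $\sigma\in H(\mu,\epsilon)$ and $\phi\in W$,

$$
S_\sigma[\phi]+\langle\phi,\Pi_{\rm OPE}\rangle=\mu D[\phi]-\langle\phi,R\rangle . \tag{2}
$$

We consider two descriptions of the data.

*Binned data.* The interval $[0,1]$ is divided into closed bins $B_i$. One observes a Gaussian vector $y$ with means $m_i=\pi^{-1}\int_{B_i}\sigma\,dx$ and any positive definite covariance $C$. Here $\sigma$ may be any finite positive measure, and an atom on a bin edge may be shared between the adjacent bins. Nothing is assumed about its shape inside a bin.

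*Continuous data.* One observes $\sigma$ in Gaussian white noise of intensity $\eta(1-x)^{-q}$, so that $S_\sigma[\phi]$ is measured with variance

$$
v^2(\phi)=\frac{\eta^2}{\pi^2}\int_0^1\frac{\phi^2(x)}{(1-x)^{2q}}\,dx . \tag{3}
$$

The case $q=0$ describes uniform errors. The case $q=1$ describes the end point of τ decays at $s_0=m_\tau^2$, where the rate contains a factor $(1-x)^2$ and the counting errors on $\sigma$ diverge. For continuous data we take $w=(1-z)^q$ and $w\sigma\in L^2(0,1)$. As in Ref. [8], we then do not impose positivity; it is restored in Sec. 5.3.

## 3 New mathematical developments

### 3.1 The most powerful test

We start with binned data and assume that $H(0,\epsilon)$ is not empty. Call $(\phi,a)$ a *lower pair* if $\phi\in W$ and the real numbers $a_i$ satisfy $a_i\le\phi(x)$ on $B_i$. Define

$$
T(y)=a\cdot y+\langle\phi,\Pi_{\rm OPE}\rangle-\epsilon\|\phi\|_* .
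$$

Let $m$ be the true vector of means and $\Phi$ the standard normal distribution function. We prove three statements.

(i) For every lower pair, rejecting $H(0,\epsilon)$ when $T(y)>t\sqrt{a^TCa}$ gives a false detection with probability at most $\Phi(-t)$.

(ii) The best expected significance of these tests is a minimal $\chi^2$ distance:

$$
Z\equiv\sup_{(\phi,a),\,a\ne0}\frac{\max(T(m),0)}{\sqrt{a^TCa}}
=\min_{\sigma'\in H(0,\epsilon)}\sqrt{(m-m')^TC^{-1}(m-m')} . \tag{4}
$$

(iii) No test of level $\Phi(-t)$, linear or not, has power larger than $\Phi(Z-t)$. If $Z>0$, the tests in (i) come arbitrarily close to this power.

For $\sigma'\in H(0,\epsilon)$, positivity gives $a\cdot m'\le S_{\sigma'}[\phi]$, so Eq. (2) gives $T(m')\le0$. This proves (i). It also gives $T(m)\le a\cdot(m-m')$. By the Cauchy-Schwarz inequality, $Z$ is therefore at most the distance to any $m'$. Moreover, $T(m)\le Z\sqrt{a^TCa}$ for all lower pairs, including those with $a=0$.

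For the converse, let $U$ be the set of $(u,R)$ with $u^TC^{-1}u\le Z^2$ and $\|R\|\le\epsilon$. It is convex and weak-$*$ compact. The function

$$
L=a\cdot(m-u)+\langle\phi,\Pi_{\rm OPE}+R\rangle
$$

is continuous and affine on $U$, and linear on the convex cone of lower pairs. For each pair, $\min_U L=T(m)-Z\sqrt{a^TCa}\le0$. By the minimax theorem [21], one element $(u,R)\in U$ makes $L\le0$ for all lower pairs at once.

Now consider the continuous functions on the disjoint union of the bins that equal $\phi-a_i$ on $B_i$, with $\phi\in W$ and arbitrary $a$. They form a linear space containing the constants. On this space $-L$ is a positive functional. It is well defined, since $\phi-a=0$ implies that both $\pm(\phi,a)$ are lower pairs. By the Hahn-Banach and Riesz theorems it is given by a positive measure, which we call $\sigma'/\pi$.

Setting $\phi=0$ shows that $m'=m-u$. Setting $a=0$ shows that $S_{\sigma'}[\phi]+\langle\phi,\Pi_{\rm OPE}+R\rangle$ vanishes on $W$. This functional is then a linear combination of the $\langle\phi,\Pi_j\rangle$, so $\sigma'\in H(0,\epsilon)$. This proves (ii).

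Finally, the Neyman-Pearson lemma for the two Gaussians with means $m'$ and $m$ bounds the power by $\Phi(Z-t)$. The test in (i) has power $\Phi\big(T(m)/\sqrt{a^TCa}-t\big)$, which proves (iii).

The same statements hold for continuous data, with $a\cdot y$ replaced by the measured $S_\sigma[\phi]$ and $\sqrt{a^TCa}$ by $v(\phi)$. In the proof, $u$ ranges over the ball $\int_0^1(1-x)^{2q}u^2dx\le Z^2\eta^2$, and $L=S_{\sigma-u}[\phi]+\langle\phi,\Pi_{\rm OPE}+R\rangle$. A nonpositive linear functional on $W$ vanishes, so $\sigma'=\sigma-u$ is the required function.

Eq. (4) supplies the statistical interpretation sought in Ref. [8]. It also shows that no test based on $\delta_0$ or $\delta_{2,w}$, once calibrated to the same level, can outperform the optimal sum rules. The pair $(\phi,a)$ is to be chosen for the alternative of interest, before the data are examined.

### 3.2 Optimal error on the strength parameter

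We now use continuous data and the $L^2$ norm. By continuity, $P$ may range over the Hardy space $H^2$. For $\phi\in W$ with $D[\phi]=1$, the measured left-hand side of Eq. (2) is an estimate of $\mu$. It is exactly Gaussian, with standard deviation $v(\phi)$ and bias at most $\epsilon\|\phi\|_*$. We define the optimal error by

$$
\Delta^2(\eta,\epsilon)=\inf_{\phi\in W,\ D[\phi]=1}\left[v^2(\phi)+\epsilon^2\|\phi\|_*^2\right]. \tag{5}
$$

This quantity controls all tests. Put $M(Z,\epsilon)=\inf\,[Zv(\phi)+\epsilon\|\phi\|_*]$, over the same weights, so that

$$
\Delta(Z\eta,\epsilon)\le M(Z,\epsilon)\le\sqrt2\,\Delta(Z\eta,\epsilon).
$$

Suppose that the true correlator has strength $\mu>0$ and a remainder of norm $\epsilon_0<\epsilon$. By Eqs. (2) and (4), a sum rule exceeds the significance $Z$ if $\mu>M(Z,\epsilon+\epsilon_0)$, and no test does so if $\mu\le M(Z,\epsilon-\epsilon_0)$.

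The estimate of Ref. [8], for any $w$ and no free $g_j$, is of the same form. Minimizing $\delta_{2,w}$ over $\mu$ gives the weight

$$
\phi_w(z)=-\frac{w(z)}{\delta_w^2}\sum_{n\ge1}d_nz^{n-1},\qquad 
d_n=\langle wz^{n-1},\Pi_{\rm DV}\rangle,\qquad \delta_w^2=\sum_{n\ge1}d_n^2 . \tag{6}
$$

It minimizes $\|\phi\|_*$ subject to $D[\phi]=1$, and is thus the optimal weight for noiseless data.

Upper bounds on $\Delta$ also apply to bins of width $h$ treated by the rectangle rule of Ref. [8]. Suppose that $C$ is dominated by the diagonal matrix

$$
C^{0}_{ii}=\frac{\eta^2h^2}{\pi^2\int_{B_i}(1-x)^{2q}dx} . \tag{7}
$$

If $\bar\phi_i$ are the bin averages of $\phi$, the Cauchy-Schwarz inequality shows that $\sum_i\bar\phi_iy_i$ has variance at most $v^2(\phi)$. Its mean is $S_{\bar\sigma}[\phi]$, where $\bar\sigma$ is the bin-averaged spectral function. In this use, $\epsilon$ must bound the remainder of $\bar\sigma$, and so includes the discretization error.

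## 4 Model for the duality violating term

We take the standard ansatz [2, 3]. On the first quadrant of the circle,

$$
\Pi_{\rm DV}(z)=A\,e^{i\alpha}e^{i\kappa(z-1)},\qquad 
\kappa=(\beta+i\gamma)s_0\equiv\lambda e^{i\vartheta},\qquad 0<\gamma<\beta . \tag{8}
$$

As in Ref. [8], it is extended by reflection to the fourth quadrant and set to zero for ${\rm Re}\,z<0$. On the real axis its imaginary part is $Ae^{\gamma(s_0-s)}\sin(\alpha+\beta(s-s_0))$, but the ansatz is assumed only on the circle. We have

$$
D[\phi]=-\frac1\pi\,{\rm Im}\int_1^{i}\phi\,\Pi_{\rm DV}\,dz . \tag{9}
$$

We shall use the notation

$$
p=\frac{2\vartheta}{\pi},\qquad \chi=\frac\pi2+\vartheta,\qquad \nu=q+\frac12+ik,\qquad 
G(k)=\Gamma(\nu)\sin(\alpha-\chi\nu).
$$

In the toy model of Refs. [7, 8], the leading exponential has, near $z=1$, $\kappa=2\pi\zeta(s_0/\Lambda^2)^\zeta e^{i\pi(1-\zeta)}$, with $\zeta=0.95$ and $\Lambda=1.189$ GeV. At $s_0=m_\tau^2$ this gives $\lambda\simeq12.8$ and $\vartheta=\pi/20$. Table I of Ref. [7] gives $A\simeq0.02$ and a remainder of about $10^{-6}$.

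## 5 Results

### 5.1 Closed form of the weight and of its error

Assume for now that there are no free $g_j$. We show that the weight

$$
\phi_{\rm opt}(z)\propto(1-z)^q\int_{-\infty}^{\infty}\frac{G(k)\,[\lambda(1-z)]^{-1/2-ik}}{\eta^2+\pi\epsilon^2\cosh\pi k}\,dk \tag{10}
$$

achieves, at every finite radius,

$$
\frac1\Delta\ge\frac1{\Delta_\infty}-\frac\tau\epsilon,\qquad 
\Delta_\infty=\frac{2\eta\,\lambda^{q+1/2}}{A\sqrt J}. \tag{11}
$$

The correction is exponentially small in $\lambda$:

$$
\tau^2=\frac{A^2}\pi\int_1^\infty(1+y^2)^q\,e^{-2\lambda(y\cos\vartheta-\sin\vartheta)}dy .
$$

The function $J$ is elementary. With $\cosh\ell=\eta^2/\pi\epsilon^2$ and $c_\alpha=\cos((2q+1)\chi-2\alpha)$,

$$
J=j_q(2\chi)-c_\alpha\, j_q(0),\qquad 
j_0(c)=\frac1{\cos(c/2)}-\frac{2\sinh(\ell c/\pi)}{\sinh\ell\,\sin c},\qquad 
j_1=j_0''+\frac{j_0}4 . \tag{12}
$$

The derivation replaces the disk by the half-plane ${\rm Re}\,r>0$, where $r=1-z$. Let $\mathcal H$ be the real Hardy space of this half-plane, with $\|f\|^2=(2\pi)^{-1}\int|f(iy)|^2dy$. For $f\in\mathcal H$ put $\phi=r^qf(r)$.

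The map $f(r)\mapsto f(1/r)/r$ is an isometry of $\mathcal H$. It turns the integral of $|f|^2$ over the circle $|1-r|=1$ into an integral over the line ${\rm Re}\,r=1/2$. Hence $\|\phi\|_*\le\|f\|$, and

$$
v^2(\phi)+\epsilon^2\|\phi\|_*^2\le Q[f]\equiv\frac{\eta^2}{\pi^2}\int_0^\infty f^2dr+\epsilon^2\|f\|^2 . \tag{13}
$$

Next we deform the arc in Eq. (9) into the half-line from $1$ to $1+i\infty$, followed by the half-line from $i\infty$ to $i$. This is immediate for rational $f$ and extends to $\mathcal H$ by continuity. The first half-line contributes

$$
D_\infty[f]=-\frac A\pi\,{\rm Re}\left[e^{i\alpha}\int_0^\infty(-iy)^qf(-iy)\,e^{-\kappa y}dy\right].
$$

On the second we use $\int_0^\infty|f(1-iy)|^2dy\le\pi\|f\|^2$ and the Cauchy-Schwarz inequality, which give

$$
\big|D[\phi]-D_\infty[f]\big|\le\tau\|f\| . \tag{14}
$$

The half-plane problem is diagonal in Mellin space. By the Paley-Wiener theorem for a strip [22], the elements of $\mathcal H$ are

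$$
f(r)=\frac1{2\pi}\int F(k)\,r^{-1/2+ik}dk,\qquad F(-k)=F^*(k),\qquad \int|F|^2\cosh\pi k\,dk<\infty .
$$

Parseval's identity on the rays $\arg r=0,\pm\pi/2$ gives

$$
Q[f]=\frac1{2\pi^3}\int|F|^2\,(\eta^2+\pi\epsilon^2\cosh\pi k)\,dk .
$$

For $D_\infty$ we use $\int_0^\infty(-iy)^{\nu-1}e^{-\kappa y}dy=i\,\Gamma(\nu)\lambda^{-\nu}e^{-i\chi\nu}$ and symmetrize in $k$. For compactly supported $F$, and then by continuity for all $F$,

$$
D_\infty[f]=\frac A{2\pi^2}\int F(k)\,\lambda^{-\nu}G(k)\,dk .
$$

By the Cauchy-Schwarz inequality, the minimum of $Q$ under $D_\infty=1$ is attained for $F\propto(\lambda^{-\nu}G)^*/(\eta^2+\pi\epsilon^2\cosh\pi k)$. This is the weight (10). Denoting the minimum by $\Delta_\infty^2$, we have

$$
\frac1{\Delta_\infty^2}=\frac{A^2}{2\pi\lambda^{2q+1}}\int\frac{|G|^2\,dk}{\eta^2+\pi\epsilon^2\cosh\pi k},\qquad 
|G|^2=\frac\pi2\Big(k^2+\frac14\Big)^q\,\frac{\cosh2\chi k-c_\alpha}{\cosh\pi k}. \tag{15}
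$$

Partial fractions bring this to the form in Eq. (11), with $J$ as in Eq. (12) and

$$
j_q(c)=\int\Big(k^2+\frac14\Big)^qe^{ck}\left[\frac1{\cosh\pi k}-\frac1{\cosh\pi k+\cosh\ell}\right]dk . \tag{16}
$$

For $q=0$ and $|c|<\pi$, the two terms are standard integrals and give Eq. (12). The formula extends analytically to $|c|<2\pi$, and the factor $k^2$ is produced by differentiation.

Finally, the minimizer obeys $\|f\|\le\Delta_\infty/\epsilon$. Eq. (14) gives $D[\phi]\ge1-\tau\Delta_\infty/\epsilon$, and Eq. (11) follows from Eq. (13).

For $\eta/\epsilon\to\infty$, Eq. (12) gives $J\sim2(\ell/\pi)^{2q}e^{p\ell}/\sin2\vartheta$. Therefore

$$
\boxed{\ \Delta_\infty\sim\sqrt{2\sin2\vartheta}\,\Big(\frac\pi2\Big)^{p/2}\Big(\frac\pi\ell\Big)^{q}\,\frac{\lambda^{q+1/2}}{A}\;\eta^{1-p}\epsilon^{p},\qquad p=\frac2\pi\arctan\frac\gamma\beta\ } \tag{17}
$$

### 5.2 Exactness at large radius

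We show now that the constant in Eq. (11) is sharp. For fixed $\alpha$, $\vartheta$ and $\eta/\epsilon$, and for any fixed finite set of functions $\Pi_j$,

$$
\lim_{\lambda\to\infty}\Delta/\Delta_\infty=1 . \tag{18}
$$

In particular, leaving condensates free costs nothing in this limit.

Put $\xi=2\lambda(1-z)/(1+z)$ and $P(z)=2\sqrt\lambda\,f(\xi)/(1+z)$. This is a unitary map from $H^2$ onto $\mathcal H$, and $\int_0^1P^2dx=\int_0^{2\lambda}f^2d\xi$. The quadratic form in Eq. (5) becomes $(f,Q_\lambda f)$, given by Eq. (13) with the integral cut off at $2\lambda$. The operators $Q_\lambda\ge\epsilon^2$ increase to the bounded operator $Q$. They therefore converge strongly, and so do their inverses.

On the arc, $\xi=-iy$ with $0<y<2\lambda$. Writing $b(y)=(1-iy/2\lambda)^{-1}$, Eq. (9) becomes

$$
D[\phi]=-\frac{A}{\pi\lambda^{q+1/2}}\,{\rm Re}\left[e^{i\alpha}\int_0^{2\lambda}(-iy)^qf(-iy)\,b^{q+1}\exp(-e^{i\vartheta}yb)\,dy\right]
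\equiv\frac{A}{\lambda^{q+1/2}}\,(e_\lambda,f). \tag{19}
$$

Here $|b|\le1$, ${\rm Re}(e^{i\vartheta}b)\ge(\cos\vartheta-\sin\vartheta)/2>0$, and $b\to1$ pointwise. By dominated convergence the kernel converges in $L^2(dy)$. Hence $e_\lambda$ converges in norm to the vector $e$ that represents $D_\infty$ for $A=\lambda=1$. Without constraints we obtain

$$
\frac{\lambda^{2q+1}}{A^2\Delta^2}=(e_\lambda,Q_\lambda^{-1}e_\lambda)\ \longrightarrow\ (e,Q^{-1}e)=\frac{\lambda^{2q+1}}{A^2\Delta_\infty^2}.
$$

The constraints $\langle\phi,\Pi_j\rangle=0$ can only increase $\Delta$. They require $P$ to be orthogonal to finitely many fixed orthonormal vectors of $H^2$. The images of these vectors in $\mathcal H$ depend on $\lambda$ only through a unitary dilation, so they tend weakly to zero. Projecting them out of $Q^{-1}e$ thus changes it by $o(1)$ in norm. This yields admissible weights with the same limiting error, and proves Eq. (18).

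### 5.3 Optimality of the exponent

Eq. (18) is a limit at fixed $\eta/\epsilon$. We now prove a lower bound that holds at finite $\lambda$, for both norms, and with positivity imposed.

Fix $p'\in(p,1)$. There are constants $K,c>0$, depending only on $\vartheta$ and $p'$, such that every $\phi\in H^1$ satisfies

$$
|D[\phi]|\le KA\left(n_1^{1-p'}n_2^{p'}+e^{-c\lambda}n_2\right),\qquad 
n_1=\int_{1/2}^1|\phi|\,dx,\quad n_2=\pi\|\phi\|_{L^1}. \tag{20}
$$

It suffices to treat polynomials. The primitive $\Psi(z)=\int_1^z\phi$ is bounded by $n_2$ in the disk and by $n_1$ on $[1/2,1]$. Also $n_1\le n_2$, by the Fejér-Riesz inequality [20]. The two-constants theorem [23] in the upper half-disk gives $|\Psi|\le n_1^{1-\omega}n_2^{\omega}$. Here $\omega$ is the harmonic measure of the part of the boundary outside $[1/2,1]$:

$$
\omega(z)=\frac{2|\arg X|+|\arg(1-9X^2)|}{\pi},\qquad X=\frac{1-z}{1+z}.
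$$

Choose $\psi$ with $\vartheta<\psi<\pi p'/2$. On the ray $z=1-te^{-i\psi}$ we have $\omega\to2\psi/\pi$ as $t\to0$. So there is $t_1>0$ such that the ray lies in the half-disk and $\omega\le p'$ for $0<t\le t_1$.

Deform the arc in Eq. (9) into this segment, followed by the straight segment to $i$. On the first segment, $|\Pi_{\rm DV}|=Ae^{-\lambda t\sin(\psi-\vartheta)}$. On the second, $\log|\Pi_{\rm DV}|$ is linear, so $|\Pi_{\rm DV}|\le Ae^{-2c\lambda}$ with $2c=\min\{t_1\sin(\psi-\vartheta),\ \cos\vartheta-\sin\vartheta\}$. Integration by parts gives

$$
\pi|D[\phi]|\le\frac{A\,n_1^{1-p'}n_2^{p'}}{\sin(\psi-\vartheta)}+(1+2\lambda)A\,e^{-2c\lambda}n_2 ,
$$

which proves Eq. (20).

Suppose now that $e^{-c\lambda}\le\epsilon/\eta\le1$. Each term in the bracket of Eq. (20) is then at most $(\eta n_1+\epsilon n_2)/(\eta^{1-p'}\epsilon^{p'})$. Consequently, whenever

$$
|\mu|\le\frac{\eta^{1-p'}\epsilon^{p'}}{2\pi KA}, \tag{21}
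$$

we have $|\mu D[\phi]|\le\eta n_1/\pi+\epsilon\|\phi\|_{L^1}$ for all $\phi$. By the Hahn-Banach theorem there are functions $u$ and $R$ with

$$
\mu D[\phi]=S_u[\phi]+\langle\phi,R\rangle,\qquad {\rm supp}\,u\subset[1/2,1],\quad |u|\le\eta,\quad |R|\le\epsilon .
$$

Thus $\sigma\in H(\mu,\epsilon_0)$ implies $\sigma-u\in H(0,\epsilon_0+\epsilon\max|w|)$, for either norm. The new spectral function is positive if $\sigma$ is positive and $\sigma\ge\eta$ on $[1/2,1]$. The two data distributions are at most one standard deviation apart, both for continuous data and for the covariance (7). No test can therefore detect a strength obeying Eq. (21) at more than one standard deviation.

The same inequality bounds $\Delta$ from below, since $\eta n_1\le\pi v(\phi)$ and $\|\phi\|_{L^1}\le2^q\|\phi\|_*$. For the upper bound, take no free $g_j$. Eqs. (12) and (16) give $J\ge{\rm const}\,(\eta/\epsilon)^{2p}$ for $\epsilon\le\eta$. Also $\tau\Delta_\infty/\epsilon\to0$ uniformly in our range, because $c<\cos\vartheta-\sin\vartheta$. For large $\lambda$ we obtain

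$$
K_1\,\eta^{1-p'}\epsilon^{p'}\le A\Delta\le K_2\,\lambda^{q+1/2}\,\eta^{1-p}\epsilon^{p},\qquad e^{-c\lambda}\le\epsilon/\eta\le1, \tag{22}
$$

with positive constants independent of $\lambda$, $\eta$ and $\epsilon$. Since $p'>p$ is arbitrary,

$$
\Delta=\frac\eta A\Big(\frac\epsilon\eta\Big)^{p+o(1)}\qquad\text{for}\quad \lambda\to\infty,\quad \log\lambda\ll\log\frac\eta\epsilon\ll\lambda . \tag{23}
$$

The exponent is the same if the remainder is bounded in the unweighted $L^\infty$ norm. Indeed, Eq. (21) was derived for that norm, and $\|wR\|_{L^2}\le2^q\|R\|_{L^\infty}$ transfers the upper bound.

### 5.4 Comparison with the minimal-distance estimates

Consider the weight (6), for any $w$ such that $\delta_w\ge A\lambda^{-N}\|w\|_{L^2}$ with some fixed $N$. This covers all the choices of Ref. [8]. For $w=(1-z)^n$ it follows from Eq. (19), which is valid for every integer power $n\ge0$. For a fixed $w$ bounded away from zero it follows from $\delta_w\ge\delta_1\min|w|$, where $\delta_1$ is the value for $w=1$.

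For such weights $n_2\le\pi\|w\|_{L^2}/\delta_w\le\pi\lambda^N/A$. Inserting this and $D[\phi_w]=1$ in Eq. (20) gives, for large $\lambda$,

$$
v(\phi_w)\ge\frac{\eta\, n_1}\pi\ge{\rm const}\;\frac\eta A\,\lambda^{-Np'/(1-p')} .
$$

In the regime of Eq. (23), these estimates therefore lose at least a factor $(\eta/\epsilon)^{p-o(1)}$ against the optimal sum rule.

The loss can be computed exactly for $w=(1-z)^q$, the weight matched to the noise. In the notation of Sec. 5.2, $\phi_w$ corresponds to a multiple of $e_\lambda$, whose limit has $F\propto G^*/\cosh\pi k$. It follows that

$$
\lim_{\lambda\to\infty}\frac{v^2(\phi_w)}{\Delta^2}=\frac{J\,I_3}{I_2^2},\qquad 
I_n=\int\Big(k^2+\frac14\Big)^q\,\frac{\cosh2\chi k-c_\alpha}{\cosh^n\pi k}\,dk . \tag{24}
$$

These integrals follow, by differentiation when $q=1$, from

$$
\int\frac{e^{ck}\,dk}{\cosh^2\pi k}=\frac{c}{\pi\sin(c/2)},\qquad 
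\int\frac{e^{ck}\,dk}{\cosh^3\pi k}=\frac{1-c^2/\pi^2}{2\cos(c/2)} .
$$

Table 1 gives some values. It compares only the statistical error of the minimal-distance estimate with the total error of the optimal one.

| $\eta/\epsilon$ | $J$ ($q=0$) | gain ($q=0$) | $J$ ($q=1$) | gain ($q=1$) |
|---|---|---|---|---|
| $10$ | 3.41 | 1.4 | 4.74 | 1.7 |
| $10^2$ | 9.15 | 2.2 | 37.3 | 4.7 |
| $10^3$ | 18.2 | 3.1 | 168 | 10.0 |

**Table 1.** The function $J$ and the limiting gain $v(\phi_w)/\Delta$ from Eq. (24), for $\vartheta=\pi/20$ and $c_\alpha=0$.

We finally make a comparison at finite radius, keeping all the end-point bins. We take the values $A=0.02$, $\lambda=12.8$ and $\vartheta=\pi/20$ of Sec. 4, with $\alpha=0$ and no free $g_j$. We use 80 bins with the covariance (7), $q=1$ and $\eta=10^{-4}$. For $\sigma\simeq0.08$, the errors are about 2% at $x=1/2$, 9% at $s=2.76\ {\rm GeV}^2$ and 150% in the last bin.

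Here $c_\alpha=\sin3\vartheta<0.46$ and $\tau<10^{-7}$, while $j_1(0)\le1/2$ by Eq. (16). So $J$ is at most $0.23$ below the entries of Table 1, and Eq. (11) gives

$$
\Delta\le0.22\quad(\epsilon=10^{-5}),\qquad\qquad \Delta\le0.08\quad(\epsilon=10^{-6}). \tag{25}
$$

For the standard $L^2$ estimate, $w=1$, Eq. (6) reads $-\delta_1^2\phi_1(x)=\langle(1-xz)^{-1},\Pi_{\rm DV}\rangle$. We deform the arc into the ray $z=1+ite^{-i\vartheta}$ and the imaginary axis above $i$. The latter contributes less than $10^{-5}A$. The ray contributes

$$
\frac A{\pi x}\int_0^\infty\frac{\cos\vartheta\;e^{-\lambda t(1-x)/x}}{1-2t\sin\vartheta+t^2}\,dt
\ \ge\ \frac{A\cos\vartheta}\pi\int_0^6\frac{1-t/6}{1+t^2}\,dt>1.09\,\frac A\pi
$$

in the last bin, where $\lambda(1-x)/x<1/6$. Moreover,

$$
\delta_1^2\le\|\Pi_{\rm DV}\|^2_{L^2}=\frac{A^2}\pi\int_0^{\pi/2}e^{-2\lambda[\sin(\theta+\vartheta)-\sin\vartheta]}d\theta<0.043\,\frac{A^2}\pi ,
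$$

because the bracket is at least $0.949\min(\theta,0.3)$, by concavity. Hence $|\phi_1|>25/A$ in the last bin. That bin alone gives a standard deviation on $\mu$ of at least

$$
\frac{25}A\,\frac\eta\pi\sqrt{\frac3h}>0.6 . \tag{26}
$$

With the same data, the standard estimate thus separates $\mu=1$ from $\mu=0$ by less than 1.7 standard deviations. For the weight (10), the separation is at least 4.5 or 12 times the total error, for the two values of $\epsilon$. The bound (26) grows as $h^{-1/2}$ for finer bins, while the bounds (25) do not depend on $h$.

### 5.5 Discussion

The exponent has a geometric meaning. The DV term has constant modulus on the ray that leaves $s_0$ towards lower energies at the angle $\vartheta$ to the real axis. Near $s_0$, the harmonic measure of the circle on this ray is $2\vartheta/\pi$, and the data supply the complement. The optimal weight uses the accuracy of the theory to reach lower energies, where the DV term is larger and, for $q=1$, the errors are smaller. The weight (6) does not depend on $\eta/\epsilon$ and cannot make this exchange.

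The results have some limitations. The tests of Sec. 3.1 apply to any covariance and any DV model, but the closed formulas refer to Eqs. (3) and (8). As in Ref. [8], the shape of the DV term is taken as known. The sharp constant in Eq. (17) refers to the limit $\lambda\to\infty$ followed by $\eta/\epsilon\to\infty$. The bound $\epsilon$ is an input, and in QCD it will be larger than in the toy model, which reduces the gain. We have not evaluated the optimal test with the ALEPH covariance, so Eq. (25) should be compared with Eq. (26) and not with the tables of Ref. [8]. We have also not computed the distribution of the estimate based on $\delta_0$, although Sec. 3.1 bounds the power of any test built from it.

## 6 Summary and conclusions

We have given the functional tests of Refs. [7, 8] an exact statistical formulation. For binned Gaussian data, Eq. (4) is the highest significance with which any procedure can detect DVs. It accounts for the full covariance, positivity, the unknown shape within the bins, free OPE parameters and the theoretical remainder. Single sum rules approach this significance, and their level is guaranteed without simulations.

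For the standard DV ansatz, the weight (10) has the error bound (11) at every radius and is optimal at large radius. The detection threshold scales as $\eta^{1-p}\epsilon^p$, with $p=(2/\pi)\arctan(\gamma/\beta)$, and Sec. 5.3 shows that this exponent cannot be improved. The gain over the minimal $L^2$ distance estimates is unbounded as the theory becomes more accurate than the data.

These conclusions hold also when the errors diverge at the end point of the τ spectrum. The large errors there therefore do not in themselves require $s_0$ to be lowered. The next step is to solve the convex problem (4) with the measured covariance and a realistic bound on the QCD remainder.
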